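\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{nothing}[theorem]{}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\defl}{\mathrm{def}}
\newcommand{\ind}{\mathrm{ind}}
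\newcommand{\infl}{\mathrm{inf}}
\newcommand{\isom}{\mathrm{iso}}
\newcommand{\res}{\mathrm{res}}

\title{Locally noetherian categories of biset functors\footnote{{\bf MR Subject Classification:} 19A22, 20J15, 16P40.
{\bf Keywords:} Biset functor, Burnside ring, noetherian category, coherence, $B$-group.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy

\maketitle

\begin{abstract}
\noindent
We determine all varieties $\calX$ of finite groups and all commutative noetherian rings $R$ for which the category of $R$-linear biset functors on $\calX$ is locally noetherian. For $p$-biset functors this happens precisely when $p$ is invertible in $R$. Otherwise the category of $p$-biset functors is not even locally coherent.
\end{abstract}


\section{Introduction}\label{sec intro}

In this paper we decide when all subfunctors of finitely generated biset functors are finitely generated. A biset functor attaches an $R$-module to each group in a given class $\calX$ of finite groups, together with compatible restriction, induction, inflation and deflation maps, cf.~\cite{BoucSLN}. The basic example is the Burnside functor $RB$. Finite generation says that all elements of the functor come from finitely many of them by means of these maps, and several important results on $p$-groups take this form. For instance, the linear relations between rational permutation representations of $p$-groups form a finitely generated subfunctor of the Burnside functor, cf.~\cite{BoucDade}. One would like to know to what extent such statements hold automatically.

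For functors between vector spaces over a finite field, the analogous problem was the artinian conjecture of Lannes and Schwartz, proved by Putman and Sam \cite{PS} and by Sam and Snowden \cite{SS}. Pol and Strickland \cite{PolS} studied it for functors on finite groups which have only inflation maps. They obtained a positive answer for abelian $p$-groups over fields of characteristic $0$. For biset functors, Bouc classified the subfunctors of $\QQ B$ in terms of $B$-groups, cf.~\cite[Chapter~5]{BoucSLN}, and the ideals of its shifts in terms of relative $B$-groups, cf.~\cite{BoucRel}. He also decomposed the category of $p$-biset functors when $p$ is invertible, cf.~\cite{BoucIdem}. We know of no published treatment of the general question for biset functors, even for $p$-groups and $R=\ZZ$.

\smallskip
By a {\em variety} we mean a non-empty class $\calX$ of finite groups which is closed under isomorphisms, subgroups, factor groups and finite direct products. We write $\pi(\calX)$ for the set of primes dividing the order of some group in $\calX$, and $\calF_{\calX,R}$ for the category of $R$-linear biset functors on $\calX$.

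\begin{theorem}\label{thm main}
Let $\calX$ be a variety and let $R\neq\{0\}$ be a commutative noetherian ring. The following are equivalent:

\smallskip
{\rm (i)} The category $\calF_{\calX,R}$ is locally noetherian.

\smallskip
{\rm (ii)} The Burnside functor $RB$ is a noetherian object of $\calF_{\calX,R}$.

\smallskip
{\rm (iii)} The set $\pi(\calX)$ is finite, all groups in $\calX$ are nilpotent, and, for each prime $p$ which is not invertible in $R$, all $p$-groups in $\calX$ are abelian.

\smallskip\noindent
If these conditions fail then $RB$ has a chain of subfunctors which is order isomorphic to $\RR$.
\end{theorem}

When $\calX$ consists of all finite $p$-groups, the objects of $\calF_{\calX,R}$ are called {\em $p$-biset functors}. Here we can say more.

\begin{theorem}\label{thm p-groups}
Let $p$ be a prime and let $R\neq\{0\}$ be a commutative noetherian ring. If $p$ is invertible in $R$ then the category of $R$-linear $p$-biset functors is locally noetherian. Otherwise it is not locally coherent: the functor $RB$ has a finitely generated subfunctor which is not finitely presented.
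\end{theorem}

Section~\ref{sec notation} fixes the notation. Section~\ref{sec abelian} treats varieties of abelian groups, using the Gr\"obner method of \cite{SS}. In Section~\ref{sec nilpotent} we reduce the nilpotent case to the abelian one with two idempotents of the double Burnside ring, modelled on those in \cite{BoucIdem}. This yields the implication from (iii) to (i). Section~\ref{sec chains} constructs the chains of subfunctors and completes the proof of Theorem~\ref{thm main}. Theorem~\ref{thm p-groups} is proved in Section~\ref{sec coherence}, and Section~\ref{sec ex} contains examples.


\section{Notation}\label{sec notation}

All groups are finite, apart from the obvious additive groups. Throughout, $R\neq\{0\}$ is a commutative noetherian ring and $\calX$ is a variety. The Frattini subgroup and the center of a group $G$ are denoted by $\Phi(G)$ and $Z(G)$.

\begin{nothing}\label{noth bisets} {\bf Bisets.}\quad
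The Burnside group $B(G)$ has the $\ZZ$-basis $[G/T]$, indexed by the conjugacy classes of subgroups $T\le G$. The {\em mark} at $T$ is the linear form on $B(G)$ which counts $T$-fixed points. We regard $(G,K)$-bisets as left $G\times K$-sets and put $B(G,K):=B(G\times K)$. The operation $(X,Y)\mapsto X\times_H Y$ defines a composition $B(G,H)\times B(H,K)\to B(G,K)$. A prefix $R$ indicates scalar extension to $R$.

For $L\le G\times K$, let $p_1(L)$ be the projection of $L$ to $G$, and let $k_1(L):=\{g\in G\mid (g,1)\in L\}$. Then $k_1(L)\trianglelefteq p_1(L)$, and the factor group is isomorphic to a subquotient of $K$. By \cite[Lemma~2.3.26]{BoucSLN}, each transitive $(G,H)$-biset has the form
\begin{equation}\label{eqn factorization}
  \ind_T^G\circ\infl_{T/S}^T\circ\isom\circ\defl^{T'}_{T'/S'}\circ\res^H_{T'}\,,
\end{equation}
where $S\trianglelefteq T\le G$, $S'\trianglelefteq T'\le H$, and $\isom$ comes from an isomorphism $T'/S'\cong T/S$.
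\end{nothing}

\begin{nothing} {\bf Biset functors.}\quad
Consider the category whose objects are the groups in $\calX$ and in which $RB(G,H)$ is the set of morphisms from $H$ to $G$. The objects of $\calF_{\calX,R}$ are the $R$-linear functors from this category to $R$-modules. Each group $K$, whether or not it lies in $\calX$, defines an object $F_K:=RB(-,K)$, and $F_1=RB$. A functor is {\em finitely generated} if it is a quotient of a finite direct sum of functors $F_K$ with $K\in\calX$. It is {\em finitely presented} if it is the cokernel of a morphism between two such sums, and {\em noetherian} if its subfunctors satisfy the ascending chain condition.

The category $\calF_{\calX,R}$ is {\em locally noetherian} if all subfunctors of finitely generated functors are finitely generated. Equivalently, $F_K$ is noetherian for each $K\in\calX$. It is {\em locally coherent} if all finitely generated subfunctors of finitely presented functors are finitely presented.
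\end{nothing}

\begin{nothing}\label{noth idempotents} {\bf Two idempotents.}\quad
Let $G$ and $K$ be groups and let $L\le G\times K$.

\smallskip
(a) For $N\trianglelefteq G$ put $j_N:=\infl_{G/N}^G\circ\defl^G_{G/N}\in B(G,G)$. Then $j_Nj_{N'}=j_{NN'}$ and
\begin{equation*}
  j_N\,[G\times K/L]=[G\times K/(N\times 1)L]\,.
\end{equation*}
For a set $\calZ$ of minimal normal subgroups of $G$ put
\begin{equation*}
  f_{\calZ}:=\prod_{N\in\calZ}(1-j_N)\,.
\end{equation*}
The factors commute. Hence $f_{\calZ}$ annihilates $[G\times K/L]$ whenever $k_1(L)$ contains a member of $\calZ$. Moreover, $1-f_{\calZ}$ is a $\ZZ$-linear combination of elements $j_N$ in which $N\neq 1$ is a product of members of $\calZ$.

\smallskip
(b) For $M\le G$ put $t_M:=\ind_M^G\circ\res^G_M\in B(G,G)$. This element sends a $(G,K)$-biset $X$ to $G/M\times X$. In particular, the elements $t_M$ commute with each other. If $p_1(L)\le M\trianglelefteq G$ then $L$ acts trivially on $G/M$, so that $t_M$ multiplies $[G\times K/L]$ by $|G:M|$. For a set $\calM$ of proper normal subgroups of $G$ whose indices are invertible in $R$, put
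\begin{equation*}
  e_{\calM}:=\prod_{M\in\calM}\bigl(1-|G:M|^{-1}t_M\bigr)\in RB(G,G)\,.
\end{equation*}
Then $e_{\calM}$ annihilates $[G\times K/L]$ whenever $p_1(L)$ is contained in a member of $\calM$.
\end{nothing}


\section{Varieties of abelian groups}\label{sec abelian}

In this section we assume that $\calX$ consists of abelian groups and that $\pi:=\pi(\calX)$ is finite. Let $\calI$ be the category of groups in $\calX$ and injective homomorphisms.

Over a field of characteristic $0$, the first proposition follows by duality from the theorem of Pol and Strickland mentioned above. We need it over $R$, and we prove it with the ordered surjections of \cite{SS}. A partially ordered set is {\em well partially ordered} if every infinite sequence in it has an infinite weakly increasing subsequence. Higman's lemma \cite{Hi} states that the finite words over such a set are again well partially ordered, where $a_1\cdots a_n\le b_1\cdots b_{n'}$ means that $a_i\le b_{\tau(i)}$ for all $i$, for some strictly increasing map $\tau$.

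\begin{proposition}\label{prop groebner}
For every group $U$, the functor $V\mapsto R[\Hom(U,V)]$ from $\calI$ to $R$-modules is noetherian.
\end{proposition}

\begin{proof}
Every group in $\calX$ is isomorphic to a group
\begin{equation*}
  V_d:=\bigoplus_{i=1}^n \tfrac{1}{d_i}\ZZ/\ZZ\ \le\ (\QQ/\ZZ)^n\,,
\end{equation*}
where $d=(d_1,\ldots,d_n)$ is a sequence of $\pi$-numbers with $d_1\mid d_2\mid\cdots\mid d_n$. We only consider sequences $d$ with $V_d\in\calX$. Fix a total order on the finite set $\Sigma:=\Hom(U,\QQ/\ZZ)$. The elements of $\Hom(U,V_d)$ are the words $w=(w_1,\ldots,w_n)\in\Sigma^n$ with $d_iw_i=0$ for all $i$, and we order them lexicographically.

For two such pairs write $(d,w)\preceq(d',w')$ if there is a surjection $\sigma\colon\{1,\ldots,n'\}\to\{1,\ldots,n\}$ such that
\begin{equation}\label{eqn sigma}
  \min\sigma^{-1}(1)<\cdots<\min\sigma^{-1}(n)\,,\qquad
  d_{\sigma(j)}\mid d'_j \ \text{ and }\ w_{\sigma(j)}=w'_j\ \text{ for all $j$}\,.
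\end{equation}
Such a map $\sigma$ defines an injective homomorphism $V_d\to V_{d'}$, $(x_i)_i\mapsto(x_{\sigma(j)})_j$. The induced map on words sends $w$ to $w'$, and it is strictly increasing. Indeed, if two words first differ in position $i$, then their images first differ in position $\min\sigma^{-1}(i)$, and by the same two letters.

\smallskip
(a) We claim that every infinite sequence of pairs has an infinite subsequence $x_1\preceq x_2\preceq\cdots$. We may assume that the subset $\{w_1,\ldots,w_n\}$ of $\Sigma$ is the same for all terms of the sequence. Encode $(d,w)$ as the word with letters $(d_i,w_i,\epsilon_i)$, where $\epsilon_i=1$ if $i$ is the first position in which $w_i$ occurs, and $\epsilon_i=0$ otherwise. Order the letters by divisibility in the first component and by equality in the other two. Since $\pi$ and $\Sigma$ are finite, the letters are well partially ordered.

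By Higman's lemma it suffices to show that $(d,w)\preceq(d',w')$ whenever the first encoded word is below the second one, say via $\tau$. Put $\sigma(\tau(i)):=i$. If $j$ is not in the image of $\tau$, let $\sigma(j)$ be the first position $i$ with $w_i=w'_j$. Then $\epsilon'_{\tau(i)}=\epsilon_i=1$. Hence $\tau(i)<j$, and therefore $d_i\mid d'_{\tau(i)}\mid d'_j$. It follows that $\min\sigma^{-1}(i)=\tau(i)$ for all $i$, and that (\ref{eqn sigma}) holds.

\smallskip
(b) Let $F$ be a subfunctor and let $x=(d,w)$. Consider the elements of $F(V_d)$ which involve only words $\le w$, and let $\fra(F,x)$ be the ideal of $R$ formed by their coefficients at $w$. By the observation after (\ref{eqn sigma}), we have $\fra(F,x)\subseteq\fra(F',x')$ whenever $F\subseteq F'$ and $x\preceq x'$. If $F\subsetneq F'$ then $\fra(F,x)\neq\fra(F',x)$ for some $x$. To see this, choose $d$ with $F(V_d)\neq F'(V_d)$, and an element of $F'(V_d)\smallsetminus F(V_d)$ whose largest word $w$ is as small as possible. Its coefficient at $w$ does not lie in $\fra(F,(d,w))$.

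Now suppose that $F^{1}\subsetneq F^{2}\subsetneq\cdots$ are subfunctors, and choose $x_i$ with $\fra(F^{i},x_i)\subsetneq\fra(F^{i+1},x_i)$. By (a) there are $i_1<i_2<\cdots$ with $x_{i_1}\preceq x_{i_2}\preceq\cdots$. The ideals $\fra(F^{i_r},x_{i_r})$ then increase strictly with $r$. This is impossible in the noetherian ring $R$.
\end{proof}

\begin{proposition}\label{prop abelian}
For every group $K$, the functor $F_K$ is a noetherian object of $\calF_{\calX,R}$.
\end{proposition}

\begin{proof}
For $V\in\calX$, let $J(V)\subseteq F_K(V)$ be spanned by the elements $[V\times K/L]$ with $k_1(L)\neq1$. Induction along an injective homomorphism $\iota\colon V\to V'$ sends $[V\times K/L]$ to $[V'\times K/(\iota\times 1)(L)]$, and so it maps $J(V)$ into $J(V')$. Thus $\overline{F}_K(V):=F_K(V)/J(V)$ defines a functor on $\calI$. The subgroups $L$ with $k_1(L)=1$ are the groups $\{(\phi(u),u)\mid u\in U\}$ with $U\le K$ and $\phi\in\Hom(U,V)$. Therefore $\overline{F}_K$ is a quotient of $\bigoplus_{U\le K}R[\Hom(U,-)]$, and it is noetherian by Proposition~\ref{prop groebner}.

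Each biset subfunctor $F\subseteq F_K$ has an image $\overline{F}\subseteq\overline{F}_K$, which is a subfunctor on $\calI$. It remains to show that $F\subseteq F'$ and $\overline{F}=\overline{F'}$ imply $F(V)=F'(V)$ for all $V\in\calX$. We use induction on $|V|$. Let $x\in F'(V)$. After subtracting an element of $F(V)$ we may assume that $x\in J(V)$. Let $\calZ$ be the set of all subgroups of $V$ of prime order; they are normal because $V$ is abelian. By \ref{noth idempotents}(a) we have $f_{\calZ}x=0$, and hence
\begin{equation*}
  x=(1-f_{\calZ})x\in\sum_{1\neq N\le V}\infl_{V/N}^V F'(V/N)=\sum_{1\neq N\le V}\infl_{V/N}^V F(V/N)\subseteq F(V)\,. \qedhere
\end{equation*}
\end{proof}


\section{Varieties of nilpotent groups}\label{sec nilpotent}

In this section we assume that $\calX$ and $R$ satisfy condition (iii) of Theorem~\ref{thm main}, and we fix a group $K$. The idea of combining a Burnside ring idempotent with deflations by subgroups of the Frattini subgroup is due to Bouc, cf.~\cite{BoucIdem}.

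\begin{lemma}\label{lem minimal groups}
Let $F\subsetneq F'$ be subfunctors of $F_K$, and let $G\in\calX$ have minimal order subject to $F(G)\neq F'(G)$. Then $G=V\times A$, where $V$ is abelian and $|A|\le|K|$.
\end{lemma}

\begin{proof}
Write $G=P\times V_0$, where $P$ is the product of the Sylow subgroups for the primes which are invertible in $R$. By hypothesis, $V_0$ is abelian. Let $\calM$ be the set of maximal subgroups of $G$ which contain $V_0$. They are normal, and their indices are invertible in $R$. Let $\calZ$ be the set of minimal normal subgroups of $G$ which are contained in $\Phi(P)$.

The elements $t_M$, $M\in\calM$, and $j_N$, $N\in\calZ$, factor through groups of smaller order, so they act as zero on $F'(G)/F(G)$. Thus $e_{\calM}f_{\calZ}$ acts as the identity on this non-zero module. In particular, there exists $L\le G\times K$ with
\begin{equation}\label{eqn nonzero}
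  e_{\calM}f_{\calZ}\,[G\times K/L]\neq0\,.
\end{equation}
The element $f_{\calZ}[G\times K/L]$ is a linear combination of elements $[G\times K/(N\times1)L]$ with $N\le\Phi(P)$, and $\Phi(P)$ lies in every member of $\calM$. By \ref{noth idempotents}(b) and (\ref{eqn nonzero}), no member of $\calM$ contains $p_1(L)$. Hence $p_1(L)V_0=G$. Since $P$ and $V_0$ have coprime orders, we obtain $P\le p_1(L)$.

It follows that $V_1:=k_1(L)\cap P$ is normal in $P$, and thus in $G$, and that $|P:V_1|\le|K|$. By \ref{noth idempotents}(a) and (\ref{eqn nonzero}), the group $V_1$ contains no member of $\calZ$. Hence $V_1\cap\Phi(P)=1$. As $P$ is nilpotent, $[V_1,P]\le V_1\cap\Phi(P)$, so $V_1$ is central. The group $P/\Phi(P)$ is a direct product of groups of prime order. Therefore $V_1\Phi(P)/\Phi(P)$ has a complement $A/\Phi(P)$ in it, and $P=V_1\times A$. The assertion holds with $V:=V_0\times V_1$.
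\end{proof}

\begin{theorem}\label{thm positive}
The functor $F_K$ is noetherian. In particular, $\calF_{\calX,R}$ is locally noetherian.
\end{theorem}

\begin{proof}
Let $F^1\subseteq F^2\subseteq\cdots$ be subfunctors of $F_K$, let $\calX^{\mathrm{ab}}$ be the variety of abelian groups in $\calX$, and let $A\in\calX$. For $V\in\calX^{\mathrm{ab}}$ we identify
\begin{equation*}
  F_K(V\times A)=RB(V\times A\times K)=F_{A\times K}(V)\,.
\end{equation*}
The action of a $(V',V)$-biset $X$ on the right-hand side corresponds to the action of the $(V'\times A,V\times A)$-biset $X\times A$ on the left-hand side. So the assignments $V\mapsto F^i(V\times A)$ form an ascending chain of subfunctors of $F_{A\times K}$ in $\calF_{\calX^{\mathrm{ab}},R}$. This chain becomes stationary by Proposition~\ref{prop abelian}.

Up to isomorphism, there are only finitely many groups $A$ with $|A|\le|K|$. Hence there is an index $m$ such that $F^i(V\times A)=F^m(V\times A)$ for all $i\ge m$, all $V\in\calX^{\mathrm{ab}}$ and all $A\in\calX$ with $|A|\le|K|$. By Lemma~\ref{lem minimal groups}, $F^i=F^m$ for all $i\ge m$.
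\end{proof}


\section{Chains of subfunctors of the Burnside functor}\label{sec chains}

Now $\calX$ is again an arbitrary variety. We call a functor {\em large} if it has subfunctors $I_{\calA}$, indexed by the subsets $\calA$ of a countably infinite set, such that $\calA\subsetneq\calA'$ implies $I_{\calA}\subsetneq I_{\calA'}$. A large functor has a chain of subfunctors which is order isomorphic to $\RR$, as one sees by identifying the countable set with $\QQ$ and taking Dedekind cuts. We show that $RB$ is large if any one of the three requirements in Theorem~\ref{thm main}(iii) fails.

\begin{remark}\label{rem B-groups}
We need the following results of Bouc, cf.~\cite[Sections~5.3--5.6]{BoucSLN}. For $N\trianglelefteq H$ put $m_{H,N}:=|H|^{-1}\sum_{X}|X|\mu(X,H)$, where $X$ runs through the subgroups with $XN=H$ and $\mu$ is the M\"obius function of the subgroup lattice. One calls $H$ a {\em $B$-group} if $m_{H,N}=0$ for all $N\neq1$.

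\smallskip
(a) It suffices to check this for minimal normal subgroups $N$. If $N$ is an abelian minimal normal subgroup with exactly $c$ complements in $H$, then $m_{H,N}=1-c/|N|$.

\smallskip
(b) Let $\calA$ be a set of $B$-groups. For each group $G$, consider the elements of $\QQ B(G)$ whose marks vanish at all subgroups that have no factor group isomorphic to a member of $\calA$. These subspaces form a subfunctor of $\QQ B$.
\end{remark}

\begin{lemma}\label{lem B-antichain}
Assume that $\calX$ contains infinitely many $B$-groups, none of which is isomorphic to a factor group of another one. Then $RB$ is large.
\end{lemma}

\begin{proof}
For a set $\calA$ of these groups, let $I_{\calA}$ be the intersection of $B$ with the subfunctor in Remark~\ref{rem B-groups}(b). Since $B(G)/I_{\calA}(G)$ is torsion-free, $I_{\calA}(G)$ is a direct summand of $B(G)$. Hence $R\otimes I_{\calA}$ is a subfunctor of $RB$. The marks form a basis of the dual space of $\QQ B(G)$. So the rank of $I_{\calA}(G)$ is the number of conjugacy classes of subgroups of $G$ having a factor group in $\calA$. If $\calA\subsetneq\calA'$ and $H\in\calA'\smallsetminus\calA$, then $H$ is counted for $\calA'$ and not for $\calA$. Thus $I_{\calA'}(H)/I_{\calA}(H)$ is free of positive rank, and $R\otimes I_{\calA}\subsetneq R\otimes I_{\calA'}$.
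\end{proof}

\begin{proposition}\label{prop not nilpotent}
If $\pi(\calX)$ is infinite, or if $\calX$ contains a group which is not nilpotent, then $RB$ is large.
\end{proposition}

\begin{proof}
In the first case we apply Lemma~\ref{lem B-antichain} to the groups $C_p\times C_p$ with $p\in\pi(\calX)$. They are $B$-groups by Remark~\ref{rem B-groups}(a).

In the second case $\calX$ contains a minimal non-nilpotent group. By Schmidt's description of these groups, cf.~\cite[III.5]{Hu}, it has a factor group $W\rtimes C$, where $C$ has prime order $q$ and $W$ is a faithful simple $\FF_pC$-module for a prime $p\neq q$. For $n\ge3$ put
\begin{equation*}
  E_n:=\{(c_1,\ldots,c_n)\in C^n\mid c_1\cdots c_n=1\}\,,\qquad H_n:=W^n\rtimes E_n\le(W\rtimes C)^n\,.
\end{equation*}
Then $H_n\in\calX$. The projection of $E_n$ to any $m<n$ coordinates is surjective. In particular, the $n$ factors $W_1,\ldots,W_n$ of $W^n$ are non-trivial simple $\FF_pE_n$-modules with pairwise different kernels. So every submodule of $W^n$ is a sum of some of them. As $W^n$ is its own centralizer, the $W_i$ are precisely the minimal normal subgroups of $H_n$.

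A complement of $W_i$ in $H_n$ meets $W^n$ in a complementary submodule, that is, in $\prod_{j\neq i}W_j$. The complements of $W_i$ therefore correspond to the Sylow $q$-subgroups of $W_i\rtimes E_n$. There are $|W_i|$ of these, because $E_n$ has no non-zero fixed point on $W_i$. Thus $H_n$ is a $B$-group.

Finally suppose that $H_m\cong H_n/N$ with $3\le m<n$. Then $N\cap W^n$ is a product of $n-m$ of the groups $W_i$. So $H_n/N$ induces a group of automorphisms of order $q^m$ on its Sylow $p$-subgroup. For $H_m$ this order is $q^{m-1}$, a contradiction. Now Lemma~\ref{lem B-antichain} applies.
\end{proof}

The third requirement depends on the coefficient ring, and we work modulo $p$. For the next two lemmas, let $k$ be a field of characteristic $p$. For $G\in\calX$ let $c_G\colon kB(G)\to k$ be the linear form which gives the coefficient of $[G/1]$. For $S\trianglelefteq T\le G$ and $y\in kB(T/S)$ we have
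\begin{equation}\label{eqn coefficient}
  c_G\bigl(\ind_T^G\infl_{T/S}^T\,y\bigr)=\begin{cases} c_T(y) & \text{if $S=1$,}\\ 0 & \text{if $S\neq1$,}\end{cases}
\end{equation}
since $\ind_T^G\infl_{T/S}^T$ sends the basis element belonging to $X/S\le T/S$ to $[G/X]$. For a $p$-group $H\in\calX$ with $|H|>p$, put
\begin{equation*}
  z_H:=[H/1]-\sum_{Z\le Z(H),\ |Z|=p}[H/Z]\ \in kB(H)\,,
\end{equation*}
and let $\langle z_H\rangle$ be the subfunctor of $kB$ generated by this element.

\begin{lemma}\label{lem z_H}
Let $G\in\calX$. The form $c_G$ is non-zero on $\langle z_H\rangle(G)$ if and only if $H$ is isomorphic to a subgroup of $G$.
\end{lemma}

\begin{proof}
We first show that all proper restrictions and deflations of $z_H$ vanish. Let $\Omega$ be the subgroup generated by the central elements of order $p$ in $H$, and write $|\Omega|=p^r$.

Let $M$ be a maximal subgroup of $H$. For $X\le M$ with $X\trianglelefteq H$ we have $\res^H_M[H/X]=p[M/X]=0$. So $\res^H_Mz_H=0$ if $\Omega\le M$. Otherwise, exactly $p^{r-1}$ subgroups $Z\le\Omega$ of order $p$ are not contained in $M$, and each of them satisfies $\res^H_M[H/Z]=[M/1]$ and $H=M\times Z$. As $M\neq1$, the latter implies $r\ge2$. Again we get $\res^H_Mz_H=0$.

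Let $N$ be a minimal normal subgroup of $H$, so that $N\le\Omega$ and $|N|=p$. Under $\defl^H_{H/N}$, the terms $[H/1]$ and $[H/N]$ cancel. The image of any other term $[H/Z]$ depends only on $ZN$, and each such product arises from exactly $p$ subgroups $Z$. Hence $\defl^H_{H/N}z_H=0$.

By (\ref{eqn factorization}), the space $\langle z_H\rangle(G)$ is therefore spanned by the elements $\ind_T^G\infl_{T/S}^T\,z_{T/S}$ with $T/S\cong H$. The assertion now follows from (\ref{eqn coefficient}) and $c_H(z_H)=1$.
\end{proof}

\begin{lemma}\label{lem bounded}
Let $I\subseteq kB$ be a finitely generated subfunctor. There is an integer $m$ with the following property: if $c_G$ is non-zero on $I(G)$, then $G$ has a subgroup $T$ with $|T|\le m$ such that $c_T$ is non-zero on $I(T)$.
\end{lemma}

\begin{proof}
Choose $m$ such that $I$ is generated by its values at groups of order at most $m$. By (\ref{eqn factorization}), the space $I(G)$ is spanned by elements $\ind_T^G\infl_{T/S}^T\,y$ with $|T/S|\le m$ and $y\in I(T/S)$. Now apply (\ref{eqn coefficient}).
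\end{proof}

\begin{lemma}\label{lem embedding antichain}
If $\calX$ contains a non-abelian $p$-group, then it contains non-abelian $p$-groups $P_2,P_3,\ldots$ such that $P_m$ embeds into $P_n$ only if $m=n$.
\end{lemma}

\begin{proof}
Let $Q\in\calX$ be a non-abelian $p$-group of minimal order. Its factor group by a central subgroup of order $p$ is abelian. So the commutator subgroup of $Q$ is central of order $p$, and it is generated by some commutator $c=[a,b]$.

Let $n\ge2$. Let $Y_n$ be an $\FF_p$-vector space with basis $y_1,\ldots,y_{2n}$ and dual basis $\eta_1,\ldots,\eta_{2n}$, and put $\omega_n:=\sum_{i=1}^n y_i\wedge y_{n+i}\in\Lambda^2Y_n$. Let $\Gamma$ be the set of pairs $(\alpha,\beta)$ of linear forms on $Y_n$ with $(\alpha\wedge\beta)(\omega_n)=0$. It contains the pairs $(\eta_i,\eta_j)$ with $|i-j|\neq n$, and the pairs $(\eta_i+\eta_j,\,\eta_{n+i}-\eta_{n+j})$ with $1\le i<j\le n$. Consequently, the common kernel of the forms $\alpha\wedge\beta$, $(\alpha,\beta)\in\Gamma$, is exactly $\FF_p\omega_n$.

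Let $P_n\in\calX$ be the subgroup of $Q^{\Gamma}$ generated by the elements
\begin{equation*}
  g_i:=\bigl(a^{\alpha(y_i)}b^{\beta(y_i)}\bigr)_{(\alpha,\beta)\in\Gamma}\qquad(i=1,\ldots,2n)\,,
\end{equation*}
where the exponents are represented by integers in $\{0,\ldots,p-1\}$. Define
\begin{equation*}
  \kappa_n\colon\Lambda^2Y_n\to Q^{\Gamma}\,,\qquad \xi\mapsto\bigl(c^{(\alpha\wedge\beta)(\xi)}\bigr)_{(\alpha,\beta)\in\Gamma}\,.
\end{equation*}
This homomorphism has kernel $\FF_p\omega_n$ and satisfies $\kappa_n(y_i\wedge y_j)=[g_i,g_j]$. Its image is the commutator subgroup of $P_n$, which is non-trivial, central and of exponent $p$.

Let $\iota\colon P_m\to P_n$ be an injective homomorphism. Modulo the center, write the image of the $i$-th generator of $P_m$ as $\prod_jg_j^{t_{ij}}$, and define a linear map $\theta\colon Y_m\to Y_n$ by $y_i\mapsto\sum_jt_{ij}y_j$. Since commutators in $P_n$ are bimultiplicative, $\iota\circ\kappa_m=\kappa_n\circ\Lambda^2\theta$. The kernel of this map is $\FF_p\omega_m$. If $\theta(v)=0$ for some $v\neq0$, the kernel would contain $v\wedge Y_m$, which has dimension $2m-1>1$. Thus $\theta$ is injective, and $\Lambda^2\theta$ maps $\omega_m$ to a non-zero multiple of $\omega_n$. Comparing the ranks of these alternating tensors gives $m=n$.
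\end{proof}

\begin{proposition}\label{prop modular}
If $p$ is not invertible in $R$ and $\calX$ contains a non-abelian $p$-group, then $RB$ is large.
\end{proposition}

\begin{proof}
Choose a maximal ideal $\frm$ of $R$ containing $p$, and put $k:=R/\frm$. Since $kB$ is a quotient of $RB$, it suffices to show that $kB$ is large. Take the groups $P_n$ from Lemma~\ref{lem embedding antichain}, and put $I_{\calA}:=\sum_{n\in\calA}\langle z_{P_n}\rangle$ for $\calA\subseteq\{2,3,\ldots\}$. If $n\notin\calA$ then $c_{P_n}$ vanishes on $I_{\calA}(P_n)$, by Lemma~\ref{lem z_H}. Hence $z_{P_n}\in I_{\calA}(P_n)$ if and only if $n\in\calA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Condition (iii) implies (i) by Theorem~\ref{thm positive}, and (i) implies (ii) because $RB=F_1$. If (iii) fails, then $RB$ is large by Propositions~\ref{prop not nilpotent} and \ref{prop modular}. This shows that (ii) implies (iii), and it also proves the last assertion.
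\end{proof}


\section{Failure of coherence for $p$-biset functors}\label{sec coherence}

In this section $\calX$ is the variety of all $p$-groups.

\begin{lemma}\label{lem two groups}
There are $p$-groups $H$ and $H'$ of order $p^4$ such that, for every $n\ge3$, some $p$-group $G_n$ has the following properties.

\smallskip
{\rm (a)} It contains a copy of $H$ and a copy of $H'$ which have the same center.

\smallskip
{\rm (b)} Every subgroup of $G_n$ into which both $H$ and $H'$ embed has order greater than $p^n$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity, and let $\frp:=(1-\zeta)\subseteq\ZZ[\zeta]$, so that $\ZZ[\zeta]/\frp=\ZZ/p\ZZ$. Put $\Lambda_n:=\ZZ[\zeta]/\frp^n$ and
\begin{equation*}
  H:=(\Lambda_2\rtimes C_p)\times C_p\,,\qquad H':=\Lambda_2\rtimes C_{p^2}\,,\qquad D_n:=\Lambda_n\rtimes\langle s\rangle\,.
\end{equation*}
Here $s$ has order $p$, and in each semidirect product a generator of the cyclic group acts by multiplication with $\zeta$. Since $1+\zeta+\cdots+\zeta^{p-1}=0$, all elements of $D_n\smallsetminus\Lambda_n$ have order $p$. For the same reason, $H$ is generated by elements of order $p$. This is not true of $H'$, which maps onto $C_{p^2}$. Both $H$ and $H'$ are non-abelian.

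Define homomorphisms $\chi,\nu\colon D_n\to\ZZ/p\ZZ$ by $\chi(\lambda s^i):=\lambda\bmod\frp$ and $\nu(\lambda s^i):=i$. We have $\Phi(D_n)=\frp\Lambda_n$, so $(\chi,\nu)$ identifies $D_n/\Phi(D_n)$ with $(\ZZ/p\ZZ)^2$. Put
\begin{equation*}
  G_n:=\{(x,t)\in D_n\times\ZZ/p^2\ZZ\mid \chi(x)\equiv t \bmod p\}\,.
\end{equation*}
Call $(x,t)\in G_n$ {\em outer} if $\nu(x)\neq0$. The remaining elements form an abelian subgroup of index $p$. An outer element satisfies $(x,t)^p=(1,pt)$. So it has order $p$ if $\chi(x)=0$, and order $p^2$ otherwise.

\smallskip
(a) Consider the subgroups $N:=\frp^{n-2}\Lambda_n\times\{0\}$ and $Z:=\{1\}\times p\ZZ/p^2\ZZ$ of $G_n$. As a $\ZZ[\zeta]$-module, $N$ is isomorphic to $\Lambda_2$. Choose $x\in D_n$ with $\chi(x)=\nu(x)=1$. Then $\langle N,(s,0)\rangle\times Z\cong H$ and $\langle N,(x,1)\rangle\cong H'$. Both subgroups have the center $(\frp^{n-1}\Lambda_n\times\{0\})Z$.

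\smallskip
(b) Let $T\le G_n$ contain copies of $H$ and $H'$. The copy of $H$ is non-abelian and generated by elements of order $p$, so it contains an outer element of order $p$. The copy of $H'$ is non-abelian, so its outer elements form the complement of a proper subgroup, and they generate it. Hence one of them has order $p^2$. The images of these two elements under $(\chi,\nu)$ have the forms $(0,i)$ and $(j,i')$ with $i,j\neq0$, and so they are linearly independent. Therefore $T$ projects onto $D_n$, which has order $p^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm p-groups}]
The first assertion is a special case of Theorem~\ref{thm main}. Assume that $p$ lies in a maximal ideal $\frm$ of $R$, and put $k:=R/\frm$. With the groups of Lemma~\ref{lem two groups}, let
\begin{equation*}
  I:=\langle z_H\rangle\cap\langle z_{H'}\rangle\subseteq kB\,.
\end{equation*}
Regard $H$ and $H'$ as subgroups of $G_n$ as in Lemma~\ref{lem two groups}(a). Since they have the same center, $\ind_H^{G_n}z_H=\ind_{H'}^{G_n}z_{H'}$. This element lies in $I(G_n)$, and its coefficient at $[G_n/1]$ is $1$.

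Suppose that $I$ is finitely generated, and let $m$ be as in Lemma~\ref{lem bounded}. Then every $G_n$ has a subgroup $T$ of order at most $m$ such that $c_T$ is non-zero on $I(T)$. By Lemma~\ref{lem z_H}, both $H$ and $H'$ embed into $T$. For $p^n\ge m$ this contradicts Lemma~\ref{lem two groups}(b). So $I$ is not finitely generated.

Let $F$ and $F'$ be the preimages of $\langle z_H\rangle$ and $\langle z_{H'}\rangle$ in $RB$. The kernel of $RB\to kB$ is generated by the finitely generated ideal $\frm\subseteq R=RB(1)$. Hence $F$ and $F'$ are finitely generated. Their intersection maps onto $I$, so it is not finitely generated. The exact sequence
\begin{equation*}
  0\longrightarrow F\cap F'\longrightarrow F\oplus F'\longrightarrow F+F'\longrightarrow0
\end{equation*}
now shows that the finitely generated subfunctor $F+F'$ of $RB$ is not finitely presented.
\end{proof}


\section{Examples}\label{sec ex}

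\begin{example}
(a) Let $\calX$ be the variety of all groups, of all solvable groups, of all nilpotent groups, or of all abelian groups. Then $\calF_{\calX,R}$ is not locally noetherian for any $R$. The same holds for the variety of all $\pi$-groups when $|\pi|\ge2$.

\smallskip
(b) Let $\pi$ be a finite set of primes. For the variety of abelian $\pi$-groups, $\calF_{\calX,R}$ is locally noetherian for every $R$, including $R=\ZZ$. For the variety of nilpotent $\pi$-groups this holds if and only if all primes in $\pi$ are invertible in $R$. In these cases, every finitely generated biset functor has a resolution by finitely generated projective functors.

\smallskip
(c) Let $\calX$ be the smallest variety containing a given group $G$. Then $\calF_{\calX,\QQ}$ is locally noetherian if and only if $G$ is nilpotent, and $\calF_{\calX,\ZZ}$ is locally noetherian if and only if $G$ is abelian.
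\end{example}

\begin{example}
For $2$-biset functors over $\FF_2$, both negative results can be seen on the semidihedral groups $SD_{2^n}$, $n\ge4$. All their proper subgroups are cyclic, dihedral (including the Klein four-group) or generalized quaternion. So none of these semidihedral groups embeds into another one. By Lemma~\ref{lem z_H}, the elements
\begin{equation*}
  z_{SD_{2^n}}=[SD_{2^n}/1]-[SD_{2^n}/Z(SD_{2^n})]\qquad(n\ge4)
\end{equation*}
generate a subfunctor of $\FF_2B$ which is not finitely generated. Each of them is induced both from $z_{D_8}$ and from $z_{Q_8}$, while no proper subgroup of $SD_{2^n}$ contains copies of both $D_8$ and $Q_8$. By Lemmas~\ref{lem z_H} and \ref{lem bounded}, the intersection $\langle z_{D_8}\rangle\cap\langle z_{Q_8}\rangle$ is not finitely generated either.
\end{example}


\end{document}
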